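\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\bP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\bG}{\mathbb G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}

\swapnumbers
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}
\title{On Tevelev's Answer to a Question of Teissier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Tevelev's theorem that an embedded resolution of singularities is the restriction of a toric morphism. The ambient toric variety is an open subset of a split vector bundle over a product of projective spaces.
\end{abstract}

\section{Introduction}

Birational toric morphisms are given by monomials, which makes them the most explicit of all modifications. Teissier asked whether one such morphism can resolve any given variety after a suitable re-embedding; see \cite{Tei1,Tei2}. Tevelev \cite[Theorem~1.1]{Tev} showed that every projective embedded resolution arises in this way. We give a direct proof of his theorem. The ground field is algebraically closed throughout.

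\begin{Theorem}[Tevelev]\label{main}
In characteristic $0$, let $\pi\colon W\to S$ be a birational morphism, and let $Y\subset W$ and $X\subset S$ be subvarieties with $\pi(Y)\subset X$, all four varieties being irreducible and projective. Suppose that
\begin{itemize}
\item $S$, $W$ and $Y$ are smooth;
\item the exceptional locus $D$ of $\pi$ is a simple normal crossing divisor;
\item $Y$ is transversal to $D$.
\end{itemize}
Let $A$ be an ample divisor on $S$. For every sufficiently large $d$ there is a commutative diagram
$$
\begin{matrix}
Y &\hookrightarrow &W &\hookrightarrow &Z\\
\downarrow&&\ \downarrow{\scriptstyle\pi}&&\ \downarrow{\scriptstyle\phi}\\
X &\hookrightarrow &S &\hookrightarrow &\bP^N
\end{matrix}
$$
whose horizontal arrows are closed embeddings, such that
\begin{itemize}
\item $S\hookrightarrow\bP^N$ is defined by the complete linear system $|dA|$;
\item $Z$ is a smooth toric variety, and $\phi$ is a toric morphism which identifies the torus of $Z$ with the complement $\bG_m^N$ of the coordinate hyperplanes, for suitable coordinates on $\bP^N$;
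\item both $W$ and $Y$ are transversal to the toric boundary of $Z$.
\end{itemize}
\end{Theorem}

Here a smooth subvariety is called \emph{transversal} to a collection of divisors if, at each of its points, the local equations of the divisors through that point have linearly independent differentials on its tangent space. For $D$ and for the toric boundary, the collection meant is that of the irreducible components.

The proof in \cite{Tev} builds on an argument of Luxton and Qu \cite[Theorem~1.4]{LQ}. It enlarges $D$ by general divisors and then verifies an embedding criterion of Hacking, Keel and Tevelev \cite[\S2]{HKT}. This requires showing that certain open sets are affine, that units generate their coordinate rings, and that the resulting cones form a smooth fan. A further argument shows that this fan maps to the fan of $\bP^N$.

We keep the first step of \cite{LQ,Tev}, which is to take general sections of very ample line bundles differing by the components of $D$. As in \cite{Tev}, we write these bundles as twists of a pull-back from $S$, and complete a basis by general sections on $S$. The criterion and all the verifications just listed are then unnecessary, because $Z$ and $\phi$ can be written down. Describing a map to a toric variety by line bundles and sections goes back to Cox \cite{Cox}, and ambient toric modifications in homogeneous coordinates were studied by Hausen \cite{Hau}. We need no results from these papers. The main tools are Bertini's theorem and generic projection.

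The statement in the arXiv version of \cite{Tev} does not mention the characteristic, although the corollary drawn from it assumes characteristic $0$. Its proof, like ours, applies Bertini's theorem to a linear system pulled back from $S$. Nothing is lost by our hypothesis, in view of the following example.

\begin{Proposition}\label{charp}
In every characteristic $p>0$, the conclusion of Theorem~\ref{main} fails for a suitable surface $Y$ in the blow-up $W$ of a line in $S=\bP^3$. It fails for every choice of the embedding $S\hookrightarrow\bP^N$.
\end{Proposition}

A weaker statement does hold in all characteristics: one can make $W$ and $Y$ transversal to the exceptional divisors of $\phi$. This is explained after the proof of the theorem.

\section{Proof of Theorem~\ref{main} and Proposition~\ref{charp}}

We will embed $W$ in a product of projective spaces $P$ so that each component of $D$ is the zero locus of a section of a line bundle coming from $P$. These sections, with a few more, lift $W$ to the total space of a sum of line bundles on $P$. That space is toric, and the sections become its fibre coordinates.

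The theorem is trivial if $W$ is a point, so let $n=\dim W\ge1$ and put $q=2n+1$. Write $D=D_1+\dots+D_m$ with $D_i$ irreducible, and put $D_0=0$.

\begin{Lemma}\label{bundles}
There is a divisor $E=\sum_{i=1}^m a_iD_i$ with $a_i\ge0$ such that, for all large $d$, the line bundles
$$\cM=\cO_S(dA)\qquad\text{and}\qquad \cL_i=\pi^*\cM(-E-D_i)\quad(0\le i\le m)$$
are very ample, and $h^0(W,\cL_i)\ge(m+1)(q+1)$.
\end{Lemma}

\begin{proof}
Take a divisor $B$ on $W$ with $B-D_i$ very ample for $0\le i\le m$. We may assume that $B$ is effective and contains no component of $D$. Since $S$ is smooth, $\pi_*B$ is an effective Cartier divisor, and $\pi^*\pi_*B=B+E$ with $E$ effective and supported on $D$. Then
$$\pi^*(dA)-E-D_i=(B-D_i)+\pi^*(dA-\pi_*B).$$
For large $d$, the divisor $dA$ is very ample, while $dA-\pi_*B$ is base point free and has arbitrarily many independent sections. The sum of a very ample divisor and a base point free one is very ample, and has at least as many sections as either.
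\end{proof}

Fix such a $d$. Let $\delta_i$ be the canonical section of $\cO_W(D_i)$, so that $\delta_0=1$, and put $\delta^a=\delta_1^{a_1}\cdots\delta_m^{a_m}$. As $S$ is normal, pull-back identifies $H^0(S,\cM)$ with $V=H^0(W,\pi^*\cM)$. Multiplication by $\delta^a\delta_i$ embeds $H^0(W,\cL_i)$ in $V$. We can therefore write
$$\dim V=N+1=(m+1)(q+1)+r,\qquad r\ge0.$$

\begin{Lemma}\label{sections}
For general sections
$$s_{ij}\in H^0(W,\cL_i)\quad(0\le i\le m,\ 0\le j\le q),\qquad u_l\in V\quad(1\le l\le r),$$
the following hold.
\begin{enumerate}
\item The sections $\delta^a\delta_is_{ij}$ and $u_l$ form a basis of $V$.
\item For each $i$, the sections $s_{i0},\dots,s_{iq}$ define a closed embedding $W\to\bP^q$.
\item Both $W$ and $Y$ are transversal to the collection of zero divisors of $\delta_1,\dots,\delta_m$, the $s_{ij}$ and the $u_l$.
\end{enumerate}
\end{Lemma}

\begin{proof}
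The possible choices form an affine space, so it suffices to show that each condition separately holds on a non-empty open subset.

(1) The condition is open. Since $h^0(W,\cL_i)\ge(m+1)(q+1)$, we can choose the products $\delta^a\delta_is_{ij}$ one at a time, each outside the span of the previous ones. Then we complete them to a basis.

(2) Embed $W$ by $|\cL_i|$. The union of its secant and tangent lines is closed of dimension at most $2n+1=q$. Hence $q+1$ general linear forms have no common zero on it, and the projection they define is a closed embedding of $W$.

(3) The condition is open because $W$ and $Y$ are proper. By hypothesis they are transversal to $D_1,\dots,D_m$, and we add the other divisors one at a time. In characteristic $0$, a general member of a base point free linear system on a smooth projective variety is empty or a smooth divisor \cite[III.10.9]{Har}. The systems $|\cL_i|$ and $|\pi^*\cM|$ are base point free. At each step, apply this to the components of the finitely many intersections of $W$ or $Y$ with a subset of the divisors already chosen.
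\end{proof}

Fix such sections. The basis in (1) defines the embedding $S\hookrightarrow\bP^N$ by $|dA|$, together with coordinates on $\bP^N$.

We now construct the toric variety. Let $P=(\bP^q)^{m+1}$. For $0\le i\le m$, let $y_i=(y_{i0},\dots,y_{iq})$ be the coordinates on the $i$-th factor, and let $\cO_i$ be the pull-back of $\cO(1)$ from that factor. Put
$$\cD_i=\cO_0\otimes\cO_i^{-1},\qquad
\cH=\cO_0\otimes\bigotimes_{i=1}^m\cD_i^{\otimes a_i},\qquad
\cE=\cD_1\oplus\dots\oplus\cD_m\oplus\cH^{\oplus r}.$$
Let $Z'$ be the total space of $\cE$, with fibre coordinates $x_1,\dots,x_m,w_1,\dots,w_r$. Thus $Z'$ is the quotient of the space of triples $(x,y,w)$ with $y_0,\dots,y_m\ne0$ by the following action of $(t_0,\dots,t_m)\in\bG_m^{m+1}$:
$$x_i\mapsto \frac{t_0}{t_i}\,x_i,\qquad y_{ij}\mapsto t_i\,y_{ij},\qquad
w_l\mapsto t_0\prod_{i=1}^m\Bigl(\frac{t_0}{t_i}\Bigr)^{a_i}w_l.$$
Setting one entry of each $y_i$ equal to $1$ gives the standard charts, which are affine spaces of dimension $m+(m+1)q+r=N$. So $Z'$ is a smooth toric variety, and its boundary components are the divisors $x_i=0$, $y_{ij}=0$ and $w_l=0$.

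Put $x_0=1$ and $x^a=x_1^{a_1}\cdots x_m^{a_m}$. The $N+1$ monomials
\begin{equation}\label{monomials}
x^ax_iy_{ij}\quad(0\le i\le m,\ 0\le j\le q),\qquad w_l\quad(1\le l\le r)
\end{equation}
all have the same weight: they are sections of the pull-back of $\cH$ to $Z'$. Let $Z\subset Z'$ be the torus-invariant open set where they do not all vanish. It is a smooth toric variety, and the monomials define a toric morphism $\phi\colon Z\to\bP^N$.

This morphism is an isomorphism on tori. Indeed, a point with $x_1\cdots x_m\ne0$ has a representative with $x_1=\dots=x_m=1$, unique up to multiplying $(y,w)$ by a scalar. For this representative, \eqref{monomials} is just $(y,w)$. Hence $\phi$ identifies the locus $x_1\cdots x_m\ne0$ with the open subset of $\bP^N$ where $y_0,\dots,y_m\ne0$, and in particular it identifies the two tori.

It remains to embed $W$. By Lemma~\ref{sections}(2), the sections $s_{ij}$ define a closed embedding $f\colon W\to P$ with $f^*\cO_i=\cL_i$. Consequently
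$$f^*\cD_i=\cL_0\otimes\cL_i^{-1}=\cO_W(D_i),\qquad f^*\cH=\cL_0(E)=\pi^*\cM.$$
So $(\delta_1,\dots,\delta_m,u_1,\dots,u_r)$ is a section of $f^*\cE$. In other words, it is a lift $\iota\colon W\to Z'$ of $f$ with
$$\iota^*x_i=\delta_i,\qquad \iota^*y_{ij}=s_{ij},\qquad \iota^*w_l=u_l.$$
Since $f$ is a closed embedding, so is $\iota$. The monomials \eqref{monomials} pull back to the basis of $V$ in Lemma~\ref{sections}(1), which has no common zero. Therefore $\iota(W)\subset Z$, and $\phi\circ\iota$ is the composite $W\to S\hookrightarrow\bP^N$. Finally, the boundary components pull back to the divisors in Lemma~\ref{sections}(3), so $W$ and $Y$ are transversal to the boundary. Theorem~\ref{main} is proved.\qed

\medskip

Characteristic $0$ was needed only for the sections $u_l$ in Lemma~\ref{sections}(3), since Bertini's theorem for very ample systems holds over any algebraically closed field \cite[II.8.18]{Har}. In characteristic $p$ we thus obtain the same diagram, with $W$ and $Y$ transversal to the divisors $x_i=0$ and $y_{ij}=0$. These include all exceptional divisors of $\phi$, because $\phi$ is an open embedding where $x_1\cdots x_m\neq0$.

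\begin{proof}[Proof of Proposition~\ref{charp}]
Let $(\xi_0:\xi_1:\eta_0:\eta_1)$ be coordinates on $S=\bP^3$, and let $\ell$ be the line $\eta_0=\eta_1=0$. Its blow-up is
$$W=\{\eta_0v_1=\eta_1v_0\}\subset\bP^3\times\bP^1,$$
with $D=\ell\times\bP^1$. Define $Y\subset W$ by $\xi_0v_1^p=\xi_1v_0^p$, and put $X=\pi(Y)$. On the chart $v_0=1$, the surface $Y$ is $\bP^1\times\bA^1$ with coordinates $(\xi_0:\eta_0)$ and $v_1$, and $D$ is given by $\eta_0=0$. The other chart is symmetric. So $Y$ is smooth, irreducible and transversal to $D$. The curve $C=Y\cap D\simeq\bP^1$ maps onto $\ell$ by $(v_0:v_1)\mapsto(v_0^p:v_1^p)$, so $\pi|_C$ has zero differential.

Suppose that $Z$ and $\phi$ as in Theorem~\ref{main} exist for some embedding $S\hookrightarrow\bP^N$. Then $\pi$ is injective on the part of $W$ lying in the torus of $Z$. Since $D$ is covered by contracted curves, it lies in a boundary component $B_1$.

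Choose a coordinate hyperplane $H\subset\bP^N$ not containing $\ell$, and an irreducible component $F$ of $H\cap S$. The surface $F\subset\bP^3$ meets $\ell$ but does not contain it. Hence $\pi^*F$ is a prime divisor, different from $D$, which meets $C$ at some point $c$. It maps into $H$, so it lies in a boundary component $B_2$.

Let $g_1$ and $g_2$ be local equations of $D$ and $\pi^*F$ on $W$ at $c$. Both $dg_1$ and $dg_2$ vanish on $T_cC$: the first because $C\subset D$, the second because $\pi|_C$ has zero differential. On $W$, the local equation of $B_i$ is a multiple of $g_i$. If $B_1=B_2$, this equation is divisible by $g_1g_2$, so its differential at $c$ is zero. If $B_1\ne B_2$, the two differentials vanish on the same line $T_cC$ in the plane $T_cY$, so they are linearly dependent on that plane. In either case $Y$ is not transversal to the boundary.
\end{proof}

\end{document}
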